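\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title[The shuffle-exchange conjecture for almost all permutations]
{The shuffle-exchange conjecture\\ for almost all permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shuffle-exchange conjecture, recently disproved by P.~Chojecki, asserted that $2n-1$ stages of $k\times k$ switches realize every permutation of $k^n$ inputs. We prove that for fixed $n$ and large $k$, they realize almost every permutation, while $2n-2$ stages realize almost none.
\end{abstract}

\maketitle

\section{Introduction}

We determine how many stages a shuffle-exchange network with large switches needs to realize a typical permutation. Let us first recall what is known about these networks.

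Let $A$ be an alphabet of $k\ge2$ letters. A \emph{stage} is a bijection of $A^n$ of the form
\[
(u_1,\dots,u_n)\mapsto(u_2,\dots,u_n,\varphi(u_1,\dots,u_n)).
\]
A permutation of $A^n$ is \emph{$d$-routable} if it is a product of $d$ stages. Let $d(k,n)$ be the least $d$ for which all permutations are $d$-routable. The shuffle-exchange conjecture, which goes back to V.~E.~Bene\v s~\cite{benes}, states that $d(k,n)=2n-1$. The following bounds combine the work of several authors; see \cite{DS,LT,VR} and the account in~\cite{Ch}.

\begin{theorem}\label{th:known}
For $n\ge2$, we have $2n-1\le d(k,n)\le 3n-3$. For $n\ge4$, we have $d(2,n)\le3n-5$.
\end{theorem}

N.~Linial and M.~Tarsi~\cite{LT} proved a linear version of the conjecture.

\begin{theorem}
If $A$ is a field, then every linear permutation of $A^n$ is $(2n-1)$-routable.
\end{theorem}

The conjecture itself was refuted by P.~Chojecki~\cite{Ch}, who went on to ask whether $d(k,n)=3n-3$ for all $k\ge3$.

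\begin{theorem}\label{th:chojecki}
For every $k\ge3$, we have $d(k,3)=6$.
\end{theorem}

These results leave open whether the conjecture fails for typical permutations or only for exceptional ones. We answer this question for every fixed $n$ and large $k$: the proportion of $d$-routable permutations jumps from $o(1)$ to $1-o(1)$ exactly at $d=2n-1$. We do not determine the worst-case number $d(k,n)$, and our proof does not apply when $k$ is fixed and $n$ grows.

The upper bounds in Theorem~\ref{th:known} come from edge colorings of bipartite graphs. We instead treat a routing as a perfect matching in a hypergraph, and use the scheme of nibble and absorption familiar from design theory \cite{rodl,RRS,K}. The two deep results we quote are due to S.~Ehard, S.~Glock and F.~Joos~\cite{EGJ} and to P.~Keevash~\cite{K}. The correction of divisibility errors by local trades is also a standard idea in that subject. Keevash's theorem concerns dense structures, whereas a permutation joins each input to a single output. Our main task is to find, inside a random permutation, a family of routes whose rearrangements are governed by dense tripartite graphs.

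\section{Terminology and notation}

\subsection{Routes}

We take $A=\ZZ/k\ZZ$ and put $N=k^n$ and $r=2n-2$. The restriction of a word $v$ to an interval $I$ of positions is denoted by $v_I$; we also write $v_{>i}$, $v_{\le i}$, and so on. A \emph{packet} of a permutation $\pi$ is a pair $(x,y)$ with $y=\pi(x)$.

Recording the letters appended by successive stages, we see that $\pi$ is $d$-routable if and only if each packet $(x,y)$ can be given a word of length $n+d$, beginning with $x$ and ending with $y$, so that the $N$ words have distinct restrictions to each interval of length $n$ (cf.~\cite{LT}).

For $d=2n-1$, we call a word $v=xzy$ with $z\in A^{n-1}$ and $y=\pi(x)$ a \emph{route}. For any word $v\in A^{3n-1}$ and $1\le t\le r$, the \emph{link} of $v$ in \emph{layer} $t$ is $v_{[t+1,t+n]}$. Links in different layers are regarded as different. For $1\le i\le n-1$, the links in layers $i$ and $n-1+i$ are
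\[
(x_{>i},z_{\le i})\qquad\text{and}\qquad(z_{\ge i},y_{\le i});
\]
we call them \emph{left} and \emph{right}, respectively. Reversal of words interchanges the layers $t$ and $2n-1-t$. Our problem is to give each packet a route so that no link is used twice.

For $1\le t\le2n-1$, the $t$th \emph{switch} of $v$ is $v_{[t+1,t+n-1]}$. In each of the adjacent layers $t-1$ and $t$ that belongs to $[1,r]$, a switch extends to $k$ links; these form a \emph{side} of the switch.

Packets and links will be called \emph{vertices}. A route has $r+1$ vertices, and each vertex lies on $k^{n-1}$ routes. If $I$ is an interval of length at most $n$, then each value of $v_I$ is taken by exactly $k^{2n-1-|I|}$ routes, because $I$ does not meet both $x$ and $y$.

\subsection{Matchings and decompositions}

Throughout, $n$ is fixed and $k\to\infty$; implied constants may depend on $n$. We write $a\pm b$ for a number in $[a-b,a+b]$. An event holds \emph{with high probability} if it fails with probability $O_C(k^{-C})$ for every $C$. All our estimates are uniform, so we may intersect $k^{O(1)}$ such events. We use Chernoff's bounds, and McDiarmid's inequality~\cite{McD}: if a function of independent variables changes by at most $c_j$ when the $j$th variable is changed, then it differs from its mean by more than $a$ with probability at most $2\exp(-2a^2/\sum c_j^2)$.

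The following is \cite[Theorem~1.2]{EGJ}. Here and below, $f(X)=\sum_{e\in X}f(e)$.

\begin{theorem}\label{th:EGJ}
Let $0<\theta<1$, $q\ge2$ and $\eta=\theta/(50q^2)$, and let $\Delta$ be sufficiently large. Consider a $q$-uniform hypergraph with edge set $E$, degrees at most $\Delta$, and codegrees at most $\Delta^{1-\theta}$. Let $\mathcal F$ be a family of nonnegative functions on $E$, each satisfying $f(E)\ge\Delta^{1+\theta}\max f$. If $|E|$ and $|\mathcal F|$ are at most $\exp(\Delta^{\eta^2})$, then there is a matching $M$ with $f(M)=(1\pm\Delta^{-\eta})f(E)/\Delta$ for all $f\in\mathcal F$.
\end{theorem}

We use it in a weighted form. Given edge weights $\omega(e)\ge0$, the degree of a vertex, or the codegree of a pair, is the total weight of the edges containing it. Put $\omega(f)=\sum_e\omega(e)f(e)$.

\begin{lemma}\label{lem:nibble}
For any $\gamma>0$ and integer $C\ge2$, there is $c\in(0,\gamma)$ such that the following holds for large $k$. Suppose that a weighted hypergraph has at most $k^C$ edges, possibly repeated, of sizes between $2$ and $C$, with degrees at most $1+k^{-\gamma}$ and codegrees at most $k^{-\gamma}$. Given at most $k^C$ functions $f$ from its edges to $[0,C]$, each with $\omega(f)\ge k^\gamma$, there is a matching $M$ with $f(M)=(1\pm k^{-c})\omega(f)$ for all of them.
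\end{lemma}

\begin{proof}
Keep each edge $e$ independently with probability $k^\gamma\omega(e)\le1$. With high probability, the resulting degrees are at most $\Delta=k^\gamma+k^{2\gamma/3}$, the codegrees are at most $\Delta^{1/2}$, and each $f$ has total $(1\pm k^{-\gamma/2})k^\gamma\omega(f)$. Enlarge each edge to size $C+1$ by new vertices of its own, and apply Theorem~\ref{th:EGJ} with $\theta=1/2$.
\end{proof}

A tripartite graph with parts of size $k$ is \emph{balanced} if each vertex has equally many neighbors in the other two parts. It is \emph{$(\rho,\zeta,h)$-typical} if, for each part $V$, every set $S$ of at most $h$ vertices outside $V$ has $(1\pm\zeta)\rho^{|S|}k$ common neighbors in $V$. We need the following special case of \cite[Theorem~1.7]{K}.

\begin{theorem}\label{th:keevash}
There is an absolute constant $h$ such that, for any $C,\gamma>0$ and large $k$, every balanced $(\rho,k^{-\gamma},h)$-typical tripartite graph with parts of size $k$ and $\rho\ge(\log k)^{-C}$ is an edge-disjoint union of triangles.
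\end{theorem}

\section{Main results}

Let $P_d(k,n)$ be the proportion of permutations of $A^n$ that are $d$-routable. It is nondecreasing in $d$, since the cyclic shift of letters is a stage.

\begin{theorem}\label{th:main}
Fix $n\ge2$. Then $P_{2n-1}(k,n)=1-O_C(k^{-C})$ for every $C$.
\end{theorem}

In particular, the counterexamples behind Theorem~\ref{th:chojecki} are rare for large $k$. It also follows that two passes through the omega network, which consists of $n$ stages, realize almost all permutations. The number $2n-1$ is optimal.

\begin{theorem}\label{th:lower}
Fix $n\ge2$ and $d\le2n-2$. Then $P_d(k,n)\to0$ as $k\to\infty$.
\end{theorem}

Theorem~\ref{th:lower} is elementary, and we prove it first. Theorem~\ref{th:main} occupies Sections~\ref{sec:absorber} and~\ref{sec:routing}.

\section{Proof of Theorem~\ref{th:lower}}

We may assume that $d=2n-2$. The letters $x_n$ and $y_1$ then stand in positions $n$ and $2n-1$, which lie in an interval of length $n$. So if $\pi$ is $d$-routable, each value of $(x_n,y_1)$ is taken by exactly $k^{n-2}$ packets.

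Let $\pi$ be uniformly random. For $n\ge3$, the number of packets with $x_n=y_1=0$ is hypergeometric with variance tending to infinity, so it takes any given value with probability $o(1)$. For $n=2$, the $k$ packets with $x_2=0$ have distinct letters $y_1$ with probability $\prod_{j<k}(k^2-jk)/(k^2-j)=o(1)$. \qed

\section{Proof of Theorem~\ref{th:main}: the absorber}\label{sec:absorber}

Since $d(k,2)=3$, we assume from now on that $n\ge3$. Let $\pi$ be uniformly random. By Chernoff's bound for the hypergeometric distribution, with high probability
\begin{equation}\label{eq:regular}
\begin{gathered}
\text{for $0\le j<i\le n$, each value of $(x_{>i},y_{\le j})$}\\
\text{is taken by $(1\pm k^{-1/3})k^{i-j}$ packets.}
\end{gathered}
\end{equation}
This implies that
\begin{equation}\label{eq:codegree}
\text{two distinct vertices lie on at most $2k^{n-2}$ common routes.}
\end{equation}
Indeed, this is clear if one vertex prescribes a letter of $z$ that the other does not. The only other vertices with a common route are links in layers $n-1$ and $n$. Together they prescribe $x_n$, $z$ and $y_1$, so \eqref{eq:regular} applies.

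\subsection{Candidates and trials}

A \emph{candidate} is a quadruple
\[
e=(x,y,t,\sigma)\in A^n\times A^n\times[1,r]\times A,
\]
with \emph{input} $x$, \emph{output} $y$, \emph{type} $t$ and \emph{symbol} $\sigma$. Suppose that $t\le n-1$. The \emph{row} of $e$ is $x_{t+1}$, and its \emph{group} is
\[
g=(y_1,\dots,y_t,x_{t+2},\dots,x_n)\in A^{n-1}.
\]
The \emph{word} of $e$ is $xzy$, where
\begin{equation}\label{eq:word}
z=(b_1,\dots,b_{t-1},\sigma,b_t,\dots,b_{n-2}),\qquad b_j=g_j+g_{j+1}.
\end{equation}
Its link in layer $t$ consists of the row, the \emph{block} $(x_{>t+1},b_{<t})$, and the symbol. The group determines the block, and each block comes from exactly $k$ groups. The \emph{seat} of $e$ is the triple (type, group, row). The \emph{sites} of $e$ are its seat and the $r$ links of its word. For $t\ge n$, we define all these notions by reversal of words. Statements that mention particular letters will be made for $t\le n-1$.

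Note that the seat determines $x_n$ and $y_1$, and that no site depends on $x_1$ or $y_n$. The purpose of \eqref{eq:word} is the following property of candidates of type $t$:
\begin{equation}\label{eq:parallel}
\begin{gathered}
\text{in each layer other than $t$ whose links contain the position of $\sigma$,}\\
\text{the link and the pair $(g,\sigma)$ determine each other.}
\end{gathered}
\end{equation}
Indeed, apart from $\sigma$, such a link consists of $(g_{\ge j},b_{<j})$ or of $(b_{\ge j},g_{\le j})$ for some $j$.

Put $Q=rkN$. For each type and each layer, the link is an additive function of $(x,y,\sigma)$ with image $A^n$. For the layers in \eqref{eq:parallel} we have just seen this. For the earlier layers it holds because $b_{<t}$ can be prescribed freely given $x$, and for the later ones because $b_{\ge t}$ can be prescribed freely given $y$. Hence
\begin{equation}\label{eq:fibers}
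\text{each link is a site of exactly $Q/r$ candidates of each type.}
\end{equation}
Each seat is a site of $Q/r$ candidates.

Now give each packet a uniformly random type and symbol, independently. The $N$ candidates so obtained are called \emph{trials}; their words are routes. We write $\xi(e)=1$ if $e$ is a trial, and $\xi(e)=0$ otherwise.

We shall \emph{accept} some trials, no two of which share a site. Fix a type and a block, and take a tripartite vertex set consisting of the $k$ rows, the $k$ symbols and the $k$ groups of that block. Each candidate with this type and block defines a triangle. By \eqref{eq:parallel}, its three edges correspond to three of its sites: the link in layer $t$, the seat, and the link in layer $t+1$. So the triangles of the accepted trials are edge-disjoint. We call their union a \emph{block graph}.

A vertex is \emph{free} if it lies on no accepted trial. A link in layer $t$ is a \emph{hole} if it lies on an accepted trial of type $t$. A route is \emph{free} if all its vertices are free. It is \emph{spare} if its packet is free and all its links are holes.

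With $h$ as in Theorem~\ref{th:keevash}, put
\[
K=\lceil\log k\rceil,\quad\eps=K^{-r-1},\quad\rho=\eps/r,\quad m_0=\max(2n,h),\quad\gamma=1/(5m_0).
\]

\begin{lemma}\label{lem:absorber}
With high probability, trials with pairwise disjoint sets of sites can be accepted so that the following hold:
\begin{itemize}
\item[(a)] each free vertex lies on $(1\pm k^{-\gamma})(1-\eps)^rk^{n-1}$ free routes;
\item[(b)] each free packet lies on $(1\pm k^{-\gamma})\rho^rk^{n-1}$ spare routes, and each hole lies on $(1\pm k^{-\gamma})(1-\eps)\rho^{r-1}k^{n-1}$ spare routes;
\item[(c)] each switch lies on $(1\pm k^{-\gamma})\eps k$ accepted trials;
\item[(d)] each block graph is $(\rho,k^{-\gamma},h)$-typical;
\item[(e)] the non-free vertices have mass at most $2\eps K$ under each of $k^{O(1)}$ prescribed probability measures on the vertices, which may depend on $\pi$ and have point masses at most $k^{-1/6}$.
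\end{itemize}
\end{lemma}

\subsection{Counting trials}

In the next lemma, $\PP'$ and $\EE'$ refer to an auxiliary probability space that does not depend on the trials. The cancellation in its proof is of the kind used by C.~Bordenave~\cite{B} for random permutation matrices.

\begin{lemma}\label{lem:count}
Fix $m\ge1$. On the auxiliary space, let $f$ be a random number in $[0,1]$, and let $e_1,\dots,e_m$ be random candidates such that
\begin{equation}\label{eq:spread}
\PP'[e_j=a_j\text{ for all }j\in B]=O(k^{-1}Q^{-|B|})
\end{equation}
for all nonempty $B\subseteq[1,m]$ and all candidates $a_j$. Let $\chi$ be the indicator that the $e_j$ have distinct inputs and distinct outputs. Then with high probability
\[
\EE'\Big[f\chi\prod_{j}Q\xi(e_j)\Big]=\EE'[f\chi]\pm k^{-1/(4m)}.
\]
\end{lemma}

\begin{proof}
Put $\eta=Q\xi-1$ and $F_B=\EE'[f\chi\prod_{j\in B}\eta(e_j)]$. The difference to be estimated is the sum of $F_B$ over nonempty $B$. By Markov's inequality, it suffices to show that, for each fixed even $\ell$,
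\begin{equation}\label{eq:moment}
\EE F_B^{\ell}=O(k^{-\ell/(2m+1)}).
\end{equation}

Any $q$ candidates with distinct inputs and distinct outputs are all trials with probability $Q^{-q}\psi(q)$, where $\psi(q)=\prod_{j<q}(1-j/N)^{-1}$. The coefficient of $N^{-j}$ in $\psi(q)$ is a polynomial in $q$ of degree at most $2j$. Hence, for bounded $q$ and $i$, the $i$th finite difference of $\psi$ is $O(N^{-i/2})$.

Consider a list of candidates of bounded length. Suppose that $u$ entries repeat earlier ones, and that $i$ entries are \emph{isolated}, that is, share neither input nor output with another entry. Then
\begin{equation}\label{eq:centered}
\EE\prod\eta(e)=O(Q^uN^{-i/2})=O(Q^uk^{-i}),
\end{equation}
the product being over the list. To see this, expand the factors of the non-isolated entries. Each resulting term has expectation either zero or, up to sign, an $i$th difference of $\psi$ times a factor at most $Q^u$.

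Write $F_B^\ell$ using $\ell$ independent copies of $(e_j)_{j\in B}$. Because of $\chi$, no input or output is repeated within a copy. Call a copy \emph{tied} if it shares an input or output with an earlier copy, and let $s$ be the number of tied copies. An untied copy with a non-isolated entry contains the first occurrence of an input or output of some tied copy. There are at most $2ms$ such copies, so $i\ge\ell-(2m+1)s$.

Given the earlier copies, let $u'$ be the number of repeated entries in the next one. The expectation of $Q^{u'}$ times the indicator that this copy is tied is $O(1/k)$. For the outcomes with $u'>0$ this is \eqref{eq:spread}. For those with $u'=0$ it follows from \eqref{eq:spread} with $|B|=1$, since only $Q$ candidates have a given input or a given output. By \eqref{eq:centered}, a prescribed set of $s$ tied copies therefore contributes $O(k^{-s-i_0})$, where $i_0=\max(0,\ell-(2m+1)s)$. This proves \eqref{eq:moment}.
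\end{proof}

\subsection{Proof of Lemma~\ref{lem:absorber}}

Put $\kappa=k^{-1/(4m_0)}$, so that $K^{O(1)}\kappa=o(k^{-\gamma})$. Let $m(u)$ be the number of trials with site $u$. By \eqref{eq:fibers}, the probability that $m(u)\ge K$ is at most $2/K!$. So we may assume that $m(u)\le K$ for all sites.

At each site, number its trials by distinct elements of $[1,K]$, and choose an independent uniform \emph{label} in $[1,K]$. Accept a trial if at each of its $r+1$ sites the label equals its number. Every trial is accepted with probability exactly $\eps$, and accepted trials share no site.

Call two vertices \emph{near} if they lie on trials that coincide or share a site. A route is \emph{plain} if no two of its vertices are near. The states of the vertices of a plain route depend on disjoint sets of labels, and so are independent.

\smallskip
\emph{Step 1: a random word through a vertex.}
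Fix a vertex $w$. If $w$ is a link, let $v=xzy$ be a uniformly random word through $w$, not necessarily a route. Let $e_0$ be the candidate with input $x$, output $y$, and uniformly random type and symbol. To treat packets, we fix an arbitrary pair $w=(x,y)$, choose only $z$ at random, and omit $e_0$; a union bound covers all $N^2$ pairs. In both cases, for each link $u\ne w$ of $v$, choose independently a uniformly random candidate $e_u$ with site $u$.

These candidates satisfy \eqref{eq:spread}. Indeed, $e_0$ is uniform on at least $kQ$ candidates. Given $v$ and $e_0$, the $e_u$ are independent and uniform on $Q$ candidates each. Finally, $e_u$ determines $u$, which takes each value with probability at most $1/k$. Also $\EE'\chi=1-O(1/k)$, since the letters $x_1,y_n$ of each $e_u$ are uniform and independent of the other candidates.

Inserting a factor $Q\xi(e_0)$ turns $\EE'$ into an average over the routes through $w$, with $e_0$ the trial of the route's packet. Inserting $Q\xi(e_u)$ turns the average over $e_u$ into a sum over the trials through $u$.

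We claim that
\begin{equation}\label{eq:share}
\text{any two of these candidates share a site with probability $O(1/k)$.}
\end{equation}
By \eqref{eq:fibers}, this holds whenever one of them has point probabilities at most $1/(kQ)$ given the other.

First consider $e_u$ and $e_{u'}$. If $w$ is a link, then one of $u,u'$ lies in the first or last of the three layers involved, so it has a uniform letter independent of the other. The same is true of a letter of $z$ if $w=(x,y)$, unless $u$ and $u'$ lie in layers $n-1$ and $n$. In that case, a common site forces the two candidates to agree in $x_n$ or in $y_1$. But $e_u$ is uniform among the candidates with the given $x_n$, and $e_{u'}$ among those with the given $y_1$. So each agreement has probability $1/k$.

Next consider $e_0$ and $e_u$; by symmetry, let $w$ be a left link. If $u$ is left, then $x_1$, $y$, and the type and symbol of $e_0$ remain uniform given $e_u$. If $u$ is right and $w$ is not in layer $n-1$, then the letter $z_{n-1}$ of $u$ is uniform given $e_0$. Suppose finally that $u$ is right and $w=(x_n,z)$. A common site forces the words of the two candidates to agree in $x_n$ or in $z_{n-1}$. Here $e_0$ is uniform among the candidates with the given $x_n$, and $e_u$ among those whose word has a given suffix of $z$. By \eqref{eq:fibers}, the pair $(x_n,z)$ is uniform for a uniformly random candidate. So again each agreement has probability $1/k$, and \eqref{eq:share} is proved.

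\smallskip
\emph{Step 2: most routes through $w$ are plain.}
Only $O(K^2)$ vertices are near $w$. By \eqref{eq:codegree}, they lie on a proportion $O(K^2/k)$ of the routes through $w$. Any other non-plain route through $w$ has one of the following properties, where $u,u'\ne w$ are distinct links of the route:
\begin{itemize}
\item the trial of its packet passes through $u$;
\item that trial shares a site with a different trial through $u$;
\item some other trial passes through both $u$ and $u'$;
\item two other distinct trials, through $u$ and $u'$, share a site.
\end{itemize}
(The first two are needed only when $w$ is a link.) Apply Lemma~\ref{lem:count} to the one, two or three candidates involved, including $e_0$ when it is defined, with $f$ the indicator of the stated incidence. In each case $\EE'f=O(1/k)$ by \eqref{eq:share}. Thus, with high probability, the proportion of non-plain routes through $w$ is $O(\kappa)$.

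\smallskip
\emph{Step 3: parts \textup{(a)} and \textup{(b)}.}
Fix a set $B$ of layers not containing $w$. On a plain route, the trials through different vertices are distinct, so $\chi$ imposes no restriction. By Lemma~\ref{lem:count} and Step~2, the product of $m(u)$ over the links in these layers has average $1+O(K^r\kappa)$ over the routes through $w$. Let $m^*(u)$ count only the trials whose type is the layer of $u$. Taking $f$ to be the indicator of these types, we find that the corresponding average for $m^*$ is $r^{-|B|}+O(K^r\kappa)$.

Now fix the trials and choose the labels. A packet is free with probability $1-\eps$. A link $u$ is free with probability $1-\eps m(u)$, and is a hole with probability $\eps m^*(u)$. Multiply these probabilities along plain routes and expand. The expected proportion of routes through $w$ whose other vertices are all free is $(1-\eps)^r$, up to an error $K^{O(1)}\kappa$. With the same error, the expected proportion whose other vertices are as required of a spare route is $\rho^r$ if $w$ is a packet, and $(1-\eps)\rho^{r-1}$ if $w$ is a link.

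Each label affects $O(K)$ vertices, and each vertex is affected by $O(K)$ labels. By \eqref{eq:codegree}, McDiarmid's inequality applies to these proportions with $c_j=O(K/k)$ and $\sum c_j=O(K)$. So they are within $\kappa$ of their means with high probability. This gives (a) and (b).

\smallskip
\emph{Step 4: parts \textup{(c)}--\textup{(e)}.}
The words of exactly $kQ$ candidates pass through a given switch. By Lemma~\ref{lem:count} with $m=1$, there are $(1\pm\kappa)k$ trials among them, and (c) follows from McDiarmid's inequality. For (e), the expected mass is at most $\eps K$, and $\sum c_j^2=O(K^2k^{-1/6})$.

For (d), fix a type $t$, a block, a part $V$, and a nonempty set $S$ of at most $h$ vertices outside $V$. Choose $w\in V$ uniformly. For each $s\in S$, choose $e_s$ independently among the $Q/r$ candidates whose triangle contains the edge $sw$. Each $e_s$ determines $w$, so \eqref{eq:spread} holds. As before, $\EE'\chi=1-O(1/k)$.

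Statement \eqref{eq:share} holds as well. Links in layers before $t$ contain $x_t$, and links in layers after $t+n-1$ contain $y_{t+1}$; these letters are uniform given the triangle. All other sites correspond to edges of the triangle. Two of our triangles share an edge with probability $O(1/k)$, because their third vertices are independent and uniform.

Now apply Lemma~\ref{lem:count} to one or two of the $e_s$, as in Step~2. For all but $O(\kappa k)$ choices of $w$, the trials belonging to different edges $sw$ are distinct and share no site. For these $w$, the edges appear in the block graph independently, each with probability $\eps$ times its number of trials. By Lemma~\ref{lem:count} applied to all the $e_s$, the product of these numbers of trials has average $r^{-|S|}+O(K^h\kappa)$ over $w$. So the expected number of common neighbors of $S$ is $(\rho^{|S|}+O(K^h\kappa))k$. McDiarmid's inequality, used as in Step~3, gives (d). \qed

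\section{Proof of Theorem~\ref{th:main}: the routing}\label{sec:routing}

Fix $\pi$ satisfying \eqref{eq:regular}, and accepted trials as in Lemma~\ref{lem:absorber}; the measures for part (e) are specified in Section~\ref{sec:trades}. We shall prove that $\pi$ is $(2n-1)$-routable.

We first route the free packets through free links and holes. Then we arrange that each switch lies on exactly $k$ routes. Finally we permute the symbols of the accepted trials within their groups to remove all collisions.

\subsection{Trades}\label{sec:trades}

Put $D=\lceil k^{1/5}\rceil$. Let $\Sigma\subset A$ consist of the nonzero residues $\pm a D^j$ with $1\le a<D$ and $0\le j\le4$. Then $\Sigma=-\Sigma$ and $D-1\le|\Sigma|\le10D$. Put $\partial_{a,\mu}=\mathbf 1_a-\mathbf 1_{a+\mu}\in\ZZ^A$.

\begin{lemma}\label{lem:flow}
Let $E$ be an integer matrix indexed by $A\times A$, with zero row and column sums and entries of absolute value at most $L$. Then $E$ is a combination of the matrices $\partial_{a,\mu}\otimes\partial_{b,\nu}$, where $\mu,\nu\in\Sigma$, with nonnegative integer coefficients $O(L/D^2+D^2)$. The analogous statement holds for vectors with zero sum and the $\partial_{a,\mu}$, with coefficients $O(L/D+D)$.
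\end{lemma}

\begin{proof}
We treat matrices; for vectors, omit one tensor factor. We have
\[
E=k^{-2}\sum_{a,b,i,j\in A}E(a,b)\,\partial_{a,i}\otimes\partial_{b,j}.
\]
The expansion of $i\in[0,k-1]$ in base $D$ writes $\partial_{a,i}$ as a sum of at most five vectors $\partial_{a',\mu}$ with $\mu\in\Sigma$. A given $(a',\mu)$ occurs for at most $D^4$ pairs $(a,i)$. So $E$ has a representation with real coefficients $O(L/D^2)$.

For each $(\mu,\nu)$, round the array of coefficients by replacing its sums over the rectangles $[0,a]\times[0,b]$ with their integer parts. The array of rounding errors has sum $O(1)$ over every product of two cyclic intervals. Since $\partial_{a,\mu}=\sum_{0\le j<\mu}\partial_{a+j,1}$, the part of $E$ left unrepresented has the form $\sum T(a,b)\,\partial_{a,1}\otimes\partial_{b,1}$ with $T=O(D^2)$. This is an integer matrix. Replacing $T(a,b)$ by $T(a,b)-T(a,0)-T(0,b)+T(0,0)$ preserves it and makes $T$ integral. Finally, the identity $-\partial_{a,\mu}=\partial_{a+\mu,-\mu}$ removes negative coefficients.
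\end{proof}

Call an interval $I=[\alpha,\beta]$ \emph{short} if $|I|\le n-1$ and $I$ meets the positions $[n+1,2n-1]$ of $z$. One of its endpoints is then a position of $z$. We give the definitions when this is true of $\beta$; otherwise they are obtained by reversal.

If $\alpha<\beta$, an \emph{$I$-trade} is an ordered pair of routes $(v,v')$ such that
\[
\mu=v'_\alpha-v_\alpha\in\Sigma,\qquad\nu=v'_\beta-v_\beta\in\Sigma,
\]
and $v_j=v'_j$ whenever $\alpha<j\le\beta+n-2$ and $j\ne\beta$. Its \emph{pattern} is $(v_I,\mu,\nu)$. To \emph{flip} it is to exchange the two letters in position $\beta$, which gives an $I$-trade $(\tilde v,\tilde v')$ on the same packets. If $\alpha=\beta$, an $I$-trade is a single route $v$ together with $\nu\in\Sigma$. Its pattern is $(v_\beta,\nu)$, and flipping adds $\nu$ to $v_\beta$. Put $s_I=2$ in the first case and $s_I=1$ in the second.

On an interval $I'$ of length at most $n-1$, a flip preserves the multiset of restrictions unless $I'\supseteq I$. On $I$ itself, it subtracts $\partial_{v_\alpha,\mu}\otimes\partial_{v_\beta,\nu}$ from the counts with the given interior letters, or $\partial_{v_\beta,\nu}$ if $\alpha=\beta$.

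The \emph{vertices} of a trade are those of its routes before and after the flip. A trade is \emph{usable} if all its vertices are free and, when $s_I=2$, the routes $v,v'$ have no common vertex. In that case $\tilde v,\tilde v'$ have none either. Put $\lambda=\eps K\le K^{-4}$.

\begin{lemma}\label{lem:trades}
A uniformly random $I$-trade has the following properties:
\begin{itemize}
\item[(i)] each of its $2s_I$ routes is uniformly distributed up to a factor $1+O(k^{-1/3})$, and so is its pattern;
\item[(ii)] it contains two given vertices with probability $O(1/(ND))$;
\item[(iii)] it is usable with probability $1-O(\lambda)$, conditionally on its pattern, or on a specified one of its routes containing a given free packet or a given switch.
\end{itemize}
\end{lemma}

\begin{proof}
We treat $s_I=2$; for $s_I=1$, only the arguments concerning $v$ and $\tilde v$ are needed. Write $\beta=n+j$. Given $v,\mu,\nu$, the conditions on the packet of $v'$ prescribe $(x_{>i},y_{<j})$, where $i=\min(\alpha-1,n)>j$. By \eqref{eq:regular}, the number of choices for $v'$ is constant up to a factor $1+O(k^{-1/3})$. Moreover, its letter $y_j$, in position $\beta+n-1$, takes each value with probability $O(1/k)$. Flipping and interchanging $v$ with $v'$ are bijections of the set of trades, so the four routes play symmetric roles. This proves (i).

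Given $v$, each vertex of the other three routes is either a vertex of $v$ or has point probabilities $O(1/D)$. For $\tilde v$, this is due to the choice of $\nu$. For $v'$ and $\tilde v'$, the cases are as follows. The packet, and any link containing position $\beta+n-1$, contain $y_j$. A link containing position $\alpha$ determines $\mu$. A link ending before $\alpha$ contains an unconstrained letter of $z$. Any other link lies within the positions $[\alpha+1,\beta+n-2]$, contains position $\beta$, and is a link of $v$ or of $\tilde v$. Together with \eqref{eq:codegree} and symmetry, this proves (ii). The same list shows that, given $v,\mu,\nu$, the routes $v$ and $v'$ share a vertex with probability $O(1/k)$.

Under each condition in (iii), every vertex of the trade, except the given packet if there is one, has point probabilities $O(1/D)$. Indeed, the links of a uniform route of a given packet have point probabilities at most $1/k$. So do all the vertices of a uniform route with a given restriction to an interval of length at most $n-1$. The pattern prescribes such a restriction for each of the four routes, and for the other two conditions we use the preceding paragraph. These $k^{O(1)}$ distributions depend only on $\pi$. We take them as the measures in Lemma~\ref{lem:absorber}(e), and (iii) follows.
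\end{proof}

\subsection{Routing almost all free packets}

Let $c$ be given by Lemma~\ref{lem:nibble} for $\gamma/2$ and a sufficiently large $C=C(n)$. Put $\delta=k^{-c/2}$ and $s=\sum s_I$, the sum being over the short intervals. Then $\delta\ge k^{-1/100}$, and both $k^{-c}$ and $k^{-\gamma}$ are $o(\lambda\delta)$.

Consider the hypergraph whose edges are the vertex sets of the following objects:
\begin{itemize}
\item the free routes, each of weight $(1-4s\delta)(1-\eps)^{-r}k^{1-n}$;
\item the spare routes, each of weight $3s\delta\rho^{-r}k^{1-n}$;
\item for each short $I$, the usable $I$-trades, each of weight $\delta N$ divided by the number of all $I$-trades.
\end{itemize}
By Lemmas~\ref{lem:absorber} and~\ref{lem:trades}, the three kinds contribute $1-4s\delta$, $3s\delta$ and $(1-O(\lambda))s\delta$ to the degree of a free packet, up to factors $1+O(k^{-\gamma})$. So this degree lies between $1-O(\lambda\delta)$ and $1+O(k^{-\gamma})$. Trades contribute at most $3s\delta$ to the degree of a free link, which is therefore at most $1$. A hole has degree $O(\delta/\rho)=o(1)$. By \eqref{eq:codegree} and Lemma~\ref{lem:trades}(ii), all codegrees are $O(1/D)$.

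By Lemma~\ref{lem:absorber}(c),(d), a side of a switch contains $(1-\eps)k$ free links and $\rho k$ holes, up to factors $1+O(k^{-\gamma})$. With the same precision, the free routes, the spare routes and the unflipped routes of trades through the switch have respective weights
\begin{equation}\label{eq:loads}
(1-4s\delta)(1-\eps)k,\qquad3s\delta(1-\eps)k,\qquad(1-O(\lambda))s\delta k.
\end{equation}
For a switch $W$ and a free packet $p$, let $f_W(p)$ be the proportion of the spare routes of $p$ that pass through $W$. By Lemma~\ref{lem:absorber}(b) and \eqref{eq:loads}, we have $\sum_pf_W(p)=(1+o(1))k$.

Apply Lemma~\ref{lem:nibble} with the following functions of an edge. For each switch $W$, take the three counts in \eqref{eq:loads}, the number of flipped routes of a trade through $W$, and the sum of $f_W$ over the packets of the edge. Take also the indicator of each pattern of each short interval. We obtain a matching $M$. Give each packet covered by $M$ its route in $M$, leaving the trades unflipped, and give each non-free packet the route of its accepted trial. Then:
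\begin{itemize}
\item[(M1)] each switch lies on $k+O(\lambda\delta k)$ of the assigned routes;
\item[(M2)] on each side of each switch, all but $O(\delta k)$ free links are used by the free routes in $M$, and $O(\delta k)$ holes are used by the spare routes in $M$;
\item[(M3)] each switch lies on a flipped or unflipped route of $O(\delta k)$ trades in $M$;
\item[(M4)] for some constant $c_1>0$, the matching $M$ contains at least $c_1\delta k^{n-|I|}D^{-s_I}$ of the $I$-trades of each pattern;
\item[(M5)] the set $Z$ of packets without a route satisfies $f_W(Z)=O(\lambda\delta k)$ for each switch $W$.
\end{itemize}
Here (M1) is obtained by adding $\eps k$ to the sum of the quantities \eqref{eq:loads}, and (M5) follows from the lower bound on the degrees of the free packets.

\subsection{Routing the remaining packets}

For each $p\in Z$, sample $K^2$ spare routes of $p$, uniformly and independently. By (M5) and Chernoff's bound, with high probability each switch lies on $O(\delta k/K^2)$ samples.

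Fix $p$, and condition on samples for the other packets that obey this bound. Forbid the links of these samples and of the spare routes in $M$. Each side of each switch has $O(\delta k)$ forbidden links. For a uniformly random route of $p$, the link in a left layer $i$ is uniform on a side of a switch, given $z_{<i}$. The right layers behave symmetrically. So this route uses a forbidden link with probability $O(\delta)$. By Lemma~\ref{lem:absorber}(b), a random spare route of $p$ does so with probability $O(\delta\rho^{-r})<1/2$. The probability that all the samples of $p$ do so is less than $2^{-K^2}$.

We can therefore give each $p\in Z$ one of its samples so that these routes share no link with each other or with $M$. Every packet now has a route, and each switch lies on $k+O(\delta k/K^2)$ routes. The following two statements hold for every layer $t$, whichever trades of $M$ we later flip:
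\begin{itemize}
\item[(R1)] the routes other than the accepted trials of type $t$ use distinct links in layer $t$;
\item[(R2)] on each side of each switch, the set $H_t$ of links in layer $t$ that these routes leave unused differs from the set of holes in layer $t$ by $O(\delta k)$ links.
\end{itemize}

\subsection{Balancing the switches}

Call an interval $I$ \emph{exact} if each word in $A^I$ is the restriction of exactly $k^{n-|I|}$ assigned routes. Intervals within the positions of $x$, or within those of $y$, are exact because $\pi$ is a permutation. We make the short intervals exact one at a time, in order of increasing length, keeping $k+O(\delta k/K^2)$ routes through each switch. There are $O(1)$ steps, so the implied constant may grow at each of them.

Let $I$ be the next short interval. It is contained in the positions of a switch, so its counts differ from $k^{n-|I|}$ by $O(\delta k^{n-|I|}/K^2)$. All shorter intervals are exact. Hence, for each choice of the interior letters of $I$, the differences form an integer matrix with zero row and column sums, or a vector with zero sum if $|I|=1$. By Lemma~\ref{lem:flow}, they can be cancelled by flipping a prescribed number of $I$-trades of each pattern. Since $D^4=o(\delta k/K^2)$, this number is $O(\delta k^{n-|I|}D^{-s_I}/K^2)$.

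Mark each $I$-trade of $M$ independently with probability $C'/K^2$, where $C'$ is a large constant. By (M4) and Chernoff's bound, with high probability enough trades of each pattern are marked. By (M3), with high probability only $O(\delta k/K^2)$ marked trades can affect a given switch. Flip the prescribed numbers of marked trades. This makes $I$ exact and maintains the bound for the switches. The intervals treated earlier remain exact, as none of them contains $I$.

At the end, every switch lies on exactly $k$ routes.

\subsection{Removing the collisions}

Fix a type $t$ and a block. The edges between rows and symbols in its block graph are the holes of layer $t$ in that block. Replace them by the links of $H_t$ in the block, and call the resulting graph $\Gamma$. By Lemma~\ref{lem:absorber}(d) and (R2), the graph $\Gamma$ is $(\rho,k^{-c/3},h)$-typical.

It is also balanced. A group has as many rows as symbols among its neighbors, one of each for every accepted trial in the group. A row or a symbol, together with the block, specifies a switch. Suppose that $j$ accepted trials of type $t$ pass through this switch, so that the row or symbol is adjacent to $j$ groups. Exactly $k-j$ other routes pass through the switch, and by (R1) they use distinct links in layer $t$. So the row or symbol is incident with exactly $j$ links of $H_t$.

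By Theorem~\ref{th:keevash}, the graph $\Gamma$ decomposes into triangles. The seat of each accepted trial of this type and block is an edge of exactly one triangle. Replace the symbol of the trial by the symbol of that triangle. The new routes use each link of $H_t$ in the block exactly once.

This operation permutes the symbols within each group. By \eqref{eq:parallel}, it does not change the multiset of links used in any layer other than $t$. We may therefore carry it out for all types and blocks. Afterwards every link in every layer is used exactly once, so $\pi$ is $(2n-1)$-routable.

Both \eqref{eq:regular} and the conclusion of Lemma~\ref{lem:absorber} hold with high probability, and Theorem~\ref{th:main} follows. \qed

\begin{thebibliography}{99}

\bibitem{benes} V.~E.~Bene\v s, Proving the rearrangeability of connecting networks by group calculations, \emph{Bell System Tech. J.} \textbf{54} (1975), 421--434.

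\bibitem{B} C.~Bordenave, A new proof of Friedman's second eigenvalue theorem and its extension to random lifts, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{53} (2020), 1393--1439.

\bibitem{Ch} P.~Chojecki, Bene\v s and shuffle-exchange counterexamples, arXiv:2607.15296.

\bibitem{DS} H.~Dai and X.~Shen, Rearrangeability of 7-stage $16\times16$ shuffle exchange networks, \emph{Front. Electr. Electron. Eng. China} \textbf{3} (2008), 440--458.

\bibitem{EGJ} S.~Ehard, S.~Glock, and F.~Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} \textbf{29} (2020), 868--885.

\bibitem{K} P.~Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{LT} N.~Linial and M.~Tarsi, Interpolation between bases and the shuffle exchange network, \emph{European J. Combin.} \textbf{10} (1989), 29--39.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in: \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.

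\bibitem{rodl} V.~R\"odl, On a packing and covering problem, \emph{European J. Combin.} \textbf{6} (1985), 69--78.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} \textbf{15} (2006), 229--251.

\bibitem{VR} A.~Varma and C.~S.~Raghavendra, Rearrangeability of multistage shuffle/exchange networks, \emph{IEEE Trans. Commun.} \textbf{36} (1988), 1138--1147.

\end{thebibliography}

\end{document}
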